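# Lifshitz tails for the effective conductivity of random networks in high contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the decay, near the edges of its support, of the Bergman–Milton spectral measure of the two-phase random resistor network on $\mathbb Z^d$. In every dimension $d\ge2$, and on both sides of the percolation threshold, the logarithm of the mass of $(0,\lambda]$ is comparable to $-\lambda^{-1/2}$. This confirms the Lifshitz exponent predicted in the physics literature. In the dilute limit we also identify the leading constant, which differs from the one given by the hairpin clusters behind the prediction. As a consequence, the expansion of the effective conductivity about infinite contrast diverges, but is Padé summable.

## 1. Introduction

### 1.1. The effective conductivity near infinite contrast

This paper concerns the finite difference equation
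$$\nabla^*(\mathbf a_h\nabla u)=0\quad\text{in }\mathbb Z^d,\qquad \mathbf a_h:=\omega+h(1-\omega),\tag{1.1}$$
where $d\ge2$ and $\omega$ is Bernoulli bond percolation with parameter $p\in(0,1)$. Open edges have conductance $1$ and closed edges have conductance $h$. For $h>0$ the equation homogenizes, with a scalar effective conductivity $\sigma(h)$.

By the work of Bergman [Be78], Milton [Mi81] and Golden and Papanicolaou [GP83], the dependence of $\sigma$ on $h$ is encoded in a positive measure $\mu$ on $[0,1]$ of mass $p$:
$$\sigma(h)=h+h(1-h)\int_{[0,1]}\frac{\mu(dt)}{t+h(1-t)}.\tag{1.2}$$
A point $t\in(0,1)$ of its support produces a singularity at $h=-t/(1-t)$. These singularities are the *resonances* of the network, and $\mu$ gives the absorption spectrum of a metal–dielectric composite. The atom $\mu(\{0\})$ is the conductivity of the open edges alone. The rest of $\mu$ near the origin governs the approach to infinite contrast.

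For composites made of regular, well-separated inclusions, $\mu$ has a gap next to the origin [Br91]. A gap which closes at the percolation threshold $p_c$ also underlies the analogy between conductivity and Lee–Yang theory developed in [Go97, MG12]. In a random network, however, rare clusters should fill the gap with a *Lifshitz tail*. Jonckheere and Luck [JL98], building on [CGLR96] and on an argument they attribute to Hesselbo, predicted a decay of the form $\exp(-C(p)\lambda^{-1/2})$. Their evidence came from hairpin-shaped clusters and from simulations on the square lattice. Our first theorem establishes this exponent in all dimensions.

**Theorem A (Lifshitz tails).** *Let $d\ge2$ and $p\in(0,1)$. There exist $c(d,p)>0$ and $C(d,p)<\infty$ such that the following hold for every $\lambda\in(0,c]$.*

- *Lower bound.* $\ \mu((0,\lambda])\ge\exp(-C\lambda^{-1/2})$.
- *Upper bound. If $p\ne p_c$, then* $\ \mu((0,\lambda])\le\exp(-c\lambda^{-1/2})$.
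- *The other edge. The same bounds hold for $\mu([1-\lambda,1])$, the upper one provided that $1-p\neq p_c$.*

The restriction $p\ne p_c$ cannot be removed in general. If $d=2$ and $p=\frac12$, then $\sigma(h)=\sqrt h$ by planar duality, so $\mu$ has density $\pi^{-1}\sqrt{(1-t)/t}$.

To our knowledge, neither bound was previously known. The closest rigorous results concern the density of states of the graph Laplacian on percolation clusters. It has Lifshitz exponent $\frac12$ when $p<p_c$ [KM06] and decays like a power when $p>p_c$ [MS07].

Our problem differs in three respects. The relevant operator is nonlocal, so it does not split over clusters. The Lifshitz tail survives in the supercritical phase. Finally, $\mu$ is not a density of states: it weights each resonance by the square of its dipole moment, which may be large or may vanish. Counting eigenvalues therefore gives neither bound.

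### 1.2. The dilute limit and the expansion about infinite contrast

When $p$ is small we can identify the constant in the exponent to leading order. Set
$$\kappa_d:=\frac{\pi}{2\sqrt{d-1}}.$$

**Theorem B (The dilute constant).** *There exists $C(d)<\infty$ such that, if $p\le C^{-1}$, then the lower and upper limits of $-\lambda^{1/2}\log\mu((0,\lambda])$ as $\lambda\to0$ both lie within $C$ of $\kappa_d\log(1/p)$.*

In the plane, hairpins would give $\pi/\sqrt2$ in place of $\kappa_2=\pi/2$. The smaller value is attained by two interleaved spirals.

**Corollary C (The expansion about infinite contrast).** *If $p\ne p_c$, then $\sigma\in C^\infty([0,1])$ and its Taylor coefficients $\sigma_k$ at the origin satisfy*
$$(ck)^{2k}\le(-1)^{k-1}\sigma_k\le(Ck)^{2k},\qquad\forall k\ge2.\tag{1.3}$$
*In particular, the Taylor series diverges for every $h\ne0$. Nevertheless, the diagonal Padé approximants of $\sum_{k\ge2}\sigma_kh^{k-2}$ converge to $h^{-2}(\sigma(h)-\sigma_0-\sigma_1h)$, locally uniformly in $\mathbb C\setminus(-\infty,0]$.*

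The formal series thus determines the effective conductivity at every contrast. The sharp exponent matters here, since the growth in (1.3) lies at the borderline of Carleman's condition.

Our last result explains why finite samples appear to have a gap. The resonances of the torus of side $R$ are the eigenvalues of the operator $A$ defined in Section 2.1.

**Theorem D (Finite samples).** *Let $p\neq p_c$, and let $R^dN_R(\lambda)$ be the expected number of resonances of the torus in $(0,\lambda]$. For $\lambda\le c$ and $R\ge C\lambda^{-1/2}$,*
$$\exp(-C\lambda^{-1/2})\le N_R(\lambda)\le\exp(-c\lambda^{-1/2}).$$
*With probability tending to one as $R\to\infty$, the smallest positive resonance lies between $c(\log R)^{-2}$ and $C(\log R)^{-2}$.*

We do not prove that $\lambda^{1/2}\log\mu((0,\lambda])$ converges for fixed $p$. At $p=p_c$ we prove only the lower bound.

### 1.3. Overview of the proof of Theorem A

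The proof can be summarized in three informal assertions.

**Assertion 1.** If $p\ne p_c$, then a local repair of the network, affecting a fraction $e^{-cn}$ of the edges, removes all resonances from $(0,cn^{-2})$.

This is Proposition 3.1. In the supercritical phase, we coarse-grain the network and extend functions from the open edges to the whole lattice. To obtain the power $n^{2}$, the cost of crossing a bad region must be measured by its number of sites, and not by the volume it encloses.

**Assertion 2.** A rare local repair has little effect on $\mu$.

This is Lemma 3.2. For complex $h$, the field in a box changes by at most a polynomial factor when the box is resampled. It therefore cannot concentrate on exponentially rare configurations. A contour integral transfers this fact to $\mu$.

**Assertion 3.** A resonator placed inside a conducting shell can be tuned so that it responds to the applied field.

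This is the content of Section 4. If $\mu((0,\lambda])$ were too small, the voltages on the shell would continue holomorphically, up to a negligible error, across the resonant frequencies. We select the frequency and terminal at which the voltage is largest, and attach a resonator with that frequency. The resonator forces this voltage to be small, while the shell prevents it from changing the voltage much. This is a contradiction.

### 1.4. Notation

We identify a configuration with its set of open edges. An edge *touches* $U$ if it has an endpoint in $U$, and $\partial U$ is the set of vertices outside $U$ with a neighbor in $U$. We set $\Lambda_k:=[-k,k]^d\cap\mathbb Z^d$. The diameter of a cluster is measured in $\ell^\infty$. Unless stated otherwise, $c$ and $C$ depend only on $(d,p)$.

## 2. Resolvent estimates

We work on the torus $(\mathbb Z/R\mathbb Z)^d$, with $R$ larger than a suitable multiple of every other length in the argument. All estimates are uniform in $R$.

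### 2.1. The spectral representation

A *field* is a complex function on the positively oriented edges. We write $(f,g):=\sum_ef(e)g(e)$, and denote the $\ell^2$ norm by $|f|$, or by $|f|_B$ when it is restricted to a set $B$ of edges. For random fields, $\|f\|^2:=R^{-d}\,\mathbb E|f|^2$.

Let $\Gamma$ be the orthogonal projection onto gradients, and $\xi$ the indicator of the edges parallel to $e_1$. Note that $\Gamma\xi=0$. Define
$$A:=\Gamma\omega\Gamma\ \text{ acting on gradients},\qquad b:=\Gamma(\omega\xi),$$
$$\mu_R(I):=\|\mathbf 1_I(\omega\Gamma\omega)\,\omega\xi\|^2,\qquad \nu_R(I):=\|\mathbf 1_I(A)b\|^2.$$
Comparing moments shows that $\nu_R(dt)=t\,\mu_R(dt)$. For $z\notin[0,1]$, set
$$F_z:=\xi-(A-z)^{-1}b.$$
Then $F_z-\xi$ is a gradient and
$$\Gamma\big((\omega-z)F_z\big)=0.\tag{2.1}$$

If $z=-h/(1-h)$, then $\mathbf a_h=(1-h)(\omega-z)$. Hence the mean effective conductivity $R^{-d}\,\mathbb E(\xi,\mathbf a_hF_z)$ of the torus equals the right side of (1.2) with $\mu_R$ in place of $\mu$. For $h\in(0,1)$, it converges to $\sigma(h)$ as $R\to\infty$ [CI03]. Consequently, in the weak sense,
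$$\mu_R\to\mu\qquad\text{and}\qquad\nu_R\to\nu,\quad\text{where }\nu(dt):=t\,\mu(dt).\tag{2.2}$$

### 2.2. Local changes of the network

Throughout this subsection, $z$ is not real and $|z|\le\frac12$.

**Lemma 2.1 (Energy estimates).** *Let $a:=\omega-z$. If $g$ is a gradient and $\Gamma(ag)=\Gamma s$, then*
$$|g|\le\frac{|s|}{|\operatorname{Im}z|}\qquad\text{and}\qquad\sum_e|a(e)||g(e)|^2\le\frac{9|z|^2}{|\operatorname{Im}z|^2}\sum_e\frac{|s(e)|^2}{|a(e)|}.$$

*Proof.* The first bound holds because $(A-z)g=\Gamma s$ and $A$ is self-adjoint. The angle $\alpha$ between $1-z$ and $-z$ satisfies $\sin\alpha=|\operatorname{Im}z|/(|z||1-z|)$, so $\cos(\alpha/2)\ge|\operatorname{Im}z|/(3|z|)$. There is thus a $\theta$ with $\operatorname{Re}(e^{i\theta}a(e))\ge|a(e)||\operatorname{Im}z|/(3|z|)$ on every edge. The second bound follows from $(\bar g,ag)=(\bar g,s)$ and the Cauchy–Schwarz inequality. ∎

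Given a set $B$ of edges and $\zeta\in\{0,1\}^B$, let $F^\zeta_z$ be the field of the configuration equal to $\zeta$ on $B$ and to $\omega$ elsewhere.

**Lemma 2.2.** *If $\omega$ and $\omega'$ agree outside $B$, then*
$$|F_z(\omega')-F_z(\omega)|\le\frac{|F_z(\omega)|_B}{|\operatorname{Im}z|}\qquad\text{and}\qquad|F_z(\omega')|_B\le\frac{2|F_z(\omega)|_B}{|\operatorname{Im}z|}.\tag{2.3}$$
*If $B$ is deterministic and contains an edge parallel to $e_1$, then, for every $\zeta\in\{0,1\}^B$,*
$$\tfrac14|\operatorname{Im}z|^2\le\mathbb E|F^\zeta_z|_B^2\le16|B|\,|\operatorname{Im}z|^{-4}.\tag{2.4}$$

*Proof.* By (2.1), the gradient $g:=F_z(\omega')-F_z(\omega)$ satisfies $\Gamma((\omega'-z)g)=\Gamma((\omega-\omega')F_z(\omega))$. Lemma 2.1 gives (2.3). By translation invariance, $\mathbb E|F_z(e)|^2\le\|F_z\|^2\le4|\operatorname{Im}z|^{-2}$ for every edge, and $\mathbb EF_z(e)=1$ if $e$ is parallel to $e_1$. Applying (2.3) in both directions gives (2.4). ∎

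We will cross the real axis using the following classical device.

**Lemma 2.3.** *Let $x\in\mathbb R$, and let $f$ be a Banach space valued function, holomorphic near the disk $|z-x|\le r$. If $\|f(z)\|\le M(r/|\operatorname{Im}z|)^2$ on the boundary circle, then*
$$\|f(z)\|\le\frac{4Mr^4}{|r^2-(z-x)^2|^2}\qquad\text{in the disk.}$$

*Proof.* On the circle, $|r^2-(z-x)^2|=2r|\operatorname{Im}z|$. Apply the maximum principle to $(r^2-(z-x)^2)^2f(z)$. ∎

## 3. Coarse-graining and the upper bound

A *repair of range $\rho$ and density $q$* is a translation covariant map $\omega\mapsto\tilde\omega$ such that $\tilde\omega(e)$ depends only on the edges within distance $\rho$ of $e$, and $\mathbb P[\tilde\omega(e)\ne\omega(e)]\le q$. We mark with a tilde the objects associated with $\tilde\omega$. The repair *has gap $\tau$* if, for every $\omega$, the operator $\tilde A$ has no eigenvalue in $(0,\tau)$.

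**Proposition 3.1 (Repairing the network).** *Let $p\ne p_c$. For every $n\ge2$, there is a repair of range $Cn$ and density $Ce^{-cn}$ with gap $cn^{-2}$. If $p<p_c$, the gap can be taken to be $(\kappa_d^{-2}n^2+Cn)^{-1}$, and the density is also at most $(2dep)^n$.*

We first explain how a repair is used.

### 3.1. From a gap to a tail bound

**Lemma 3.2.** *If there is a repair of range $\rho\ge1$ and density $q$ with gap $\tau\le\frac12$, then*
$$\int_0^\tau t^6(\tau-t)^6\,\nu(dt)\le C\rho^dq\,\tau^8.$$

*Proof.* Condition on the edges within distance $\rho$ of $e$ and apply (2.4) to get
$$\mathbb E\big[\mathbf 1_{\{\tilde\omega(e)\ne\omega(e)\}}|F_z(e)|^2\big]\le C\rho^dq\,|\operatorname{Im}z|^{-4}.$$
By (2.3), applied with $B=\{\tilde\omega\ne\omega\}$,
$$\|F_z-\tilde F_z\|\le C(\rho^dq)^{1/2}|\operatorname{Im}z|^{-3}.$$
Let $\gamma$ be the circle with diameter $[0,\tau]$, and $P(z):=z^3(\tau-z)^3$. On $\gamma$ we have $|P(z)|=\tau^3|\operatorname{Im}z|^3$. The residue theorem and the gap of $\tilde A$ give
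$$\frac1{2\pi i}\oint_\gamma P(z)(F_z-\tilde F_z)\,dz=P(A)\mathbf 1_{(0,\tau)}(A)\,b.$$
Eigenvalues at $0$ or $\tau$ contribute nothing, since $P$ vanishes there. Taking norms proves the lemma for $\nu_R$, and (2.2) completes the proof. ∎

### 3.2. The subcritical phase

To obtain a gap $\tau$, it is enough to find, for every real function $u$, a function $v$ such that
$$\tilde\omega\nabla v=\tilde\omega\nabla u\qquad\text{and}\qquad|\nabla v|^2\le\tau^{-1}|\tilde\omega\nabla u|^2.\tag{3.1}$$
Indeed, $\nabla u-\nabla v\in\ker\tilde A$. If $\nabla u$ is orthogonal to this kernel, then $\tau|\nabla u|^2\le\tau|\nabla v|^2\le(\nabla u,\tilde A\nabla u)$.

*Proof of Proposition 3.1 for $p<p_c$.* Close every edge of every cluster with more than $n$ vertices. The size of a subcritical cluster has an exponential tail [Gr99, Theorem 6.75], which gives the density $Ce^{-cn}$. The bound $(2dep)^n$ holds because a vertex belongs to at most $(2de)^n$ subtrees with $n$ edges.

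Define $v$ by subtracting from $u$ its mean on each cluster of $\tilde\omega$. Then
$$|\nabla v|^2\le|\tilde\omega\nabla u|^2+2\sum_x\big(2d-\deg_{\tilde\omega}x\big)v(x)^2.\tag{3.2}$$
Fix a cluster, a spanning tree $T$ of it with root $o$, and set $E:=|\nabla u|_T^2$. Clearly $\max_Tv^2\le nE$. The spectral gap of a connected graph on at most $n$ vertices is at least $2-2\cos(\pi/n)$ [Fi73]. Therefore
$$\sum_{x\in T}v(x)^2\le(\pi^{-2}n^2+C)E.$$
Writing $x'$ for the parent of $x$ and using the Cauchy–Schwarz inequality, we also have
$$\sum_{x\in T}(2-\deg_Tx)v(x)^2=2v(o)^2+\sum_{x\ne o}\big(v(x)^2-v(x')^2\big)\le CnE.$$
Since $2d-\deg_{\tilde\omega}x\le(2d-2)+(2-\deg_Tx)$, inserting these bounds into (3.2) gives (3.1) with $\tau^{-1}=4(d-1)\pi^{-2}n^2+Cn$. ∎

### 3.3. The supercritical phase

We use two known facts. The first is a standard consequence of the Grimmett–Marstrand theorem, and of duality when $d=2$; see [Gr99, Section 7.4] and [PP96].

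**(F1)** If $p>p_c$ and $k$ is large, then the following holds with probability at least $1-e^{-ck}$. The box $\Lambda_k$ contains a connected open subgraph of diameter at least $k$, and any two such subgraphs of $\Lambda_{2k}$ are joined by an open path in $\Lambda_{4k}$.

**(F2)** If $S\subset\mathbb Z^d$ is finite and connected and $U$ is a component of its complement, then any two points of $U\cap\partial S$ are joined within $U\cap\partial S$ by steps of $\ell^\infty$ length one [Ti13].

The rerouting of paths around bad regions in Step 4 follows Antal and Pisztora [AP96]. Functions on a cluster are also compared with functions on the full lattice in [AD18].

*Proof of Proposition 3.1 for $p>p_c$.*

*Step 1. Linking the small clusters.* Let $k$ be a large integer and $K:=10dk^2$. A cluster is *large* if its diameter is at least $k$, and *small* otherwise. For a small cluster $\mathcal C$, let $\delta(\mathcal C)$ be its $\ell^1$ distance to the union of the large clusters.

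If $\delta(\mathcal C)\le dk$, choose the lexicographically first edge from $\mathcal C$ to a vertex at distance $\delta(\mathcal C)-1$ from that union. We call this edge the *link* of $\mathcal C$. It leads to a large cluster or to a small cluster with smaller $\delta$. Following links therefore gives a *chain* which reaches a large cluster after moving a distance at most $dk^2$. Let $\eta$ be the union of $\omega$ and all the links.

*Step 2. Good sites.* A site $x$ is *good* for a configuration if every vertex of $x+\Lambda_1$ is joined to $x$ by an open path in $x+\Lambda_K$. Otherwise it is *bad*. Opening edges preserves goodness.

Suppose the event in (F1) holds around every point of $x+\Lambda_K$. Then each vertex of $x+\Lambda_1$ lies in a large cluster or is joined to one by its chain. The points reached are joined to one another within $x+\Lambda_K$, by repeated use of (F1). Hence $x$ is good for $\eta$.

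It follows that $x$ is bad for $\eta$ with probability at most $CK^de^{-ck}$. This event depends only on $\omega$ in $x+\Lambda_{2K}$. Fix $k(d,p)$ large. A Peierls argument on boxes of side $K$ then shows that the connected component of bad sites containing $x$ has more than $n$ sites with probability at most $Ce^{-cn}$.

*Step 3. The repair.* Let $D_0$ consist of the edges in $x+\Lambda_1$, for all $x$ in bad components with more than $n$ sites. Let $D$ consist of $D_0$ and all links on chains issuing from endpoints of edges of $D_0$. Set
$$\tilde\omega:=\omega\cup D\qquad\text{and}\qquad\tilde\eta:=\eta\cup D.$$
This is a repair of range $Cn$ and density $Ce^{-cn}$. Every bad component for $\tilde\eta$ has at most $n$ sites.

If the link of a small cluster is not in $D$, then no edge of $D$ touches that cluster, so it is still a cluster of $\tilde\omega$. Given $u$, we add constants to it on these clusters, in order of increasing $\delta$, so that its gradient vanishes on their links.

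Next, enlarge $\tilde\eta$ to a connected spanning subgraph $G$ of the torus, by adding edges which form a tree on the components of $\tilde\eta$. Adding constants on these components makes the gradient vanish on the new edges too. We obtain a function $v$ with
$$\nabla v=\nabla u\ \text{ on }\tilde\omega\qquad\text{and}\qquad\nabla v=0\ \text{ on }G\setminus\tilde\omega.\tag{3.3}$$

*Step 4. The proof of (3.1).* In this step, goodness refers to $\tilde\eta$. The endpoints of an edge touching a good site are joined in $G$ within distance $K$ of that site. By (3.3), such edges contribute at most $C|\tilde\omega\nabla u|^2$ to $|\nabla v|^2$.

Every other edge $e$ has both endpoints in a bad component $S$. Join them by a path in $G$. Each excursion of this path outside $S$ starts and ends in $U\cap\partial S$, for a single component $U$ of the complement of $S$. Since $S$ is small compared to the torus, (F2) applies. All sites of $\partial S$ are good, so the excursion can be replaced by a path of $G$ in $S^+:=S+\Lambda_{K+1}$. As $|S^+|\le Cn$, we get
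$$|\nabla v(e)|^2\le Cn\sum_{e'\in\tilde\omega,\ e'\subset S^+}|\nabla u(e')|^2.$$
Each $S$ contains at most $dn$ edges, and each edge lies in at most $C$ of the sets $S^+$. Summing gives (3.1) with $\tau^{-1}=Cn^2$. ∎

## 4. Resonators and the lower bound

This section proves the following estimate, which uses no input from percolation theory.

**Proposition 4.1.** *There exists $C(d)<\infty$ such that, for every $p\in(0,1)$,*
$$\limsup_{\lambda\to0}\ -\lambda^{1/2}\log\nu((0,\lambda])\le\kappa_d\log\frac1p+C\log\frac1{1-p}.$$

Throughout the section $\lambda$ is small, and we set
$$n:=\lceil\lambda^{-1/2}\rceil,\qquad w:=2\lfloor n^{1/(4d)}\rfloor,\qquad H:=\lceil4n/w^{d-1}\rceil.$$

### 4.1. Construction of the resonator

Consider two disjoint self-avoiding paths $(x_i^+)_{i=1}^\ell$ and $(x_i^-)_{i=1}^\ell$, which we call *strands*. A vertex $x_i^\pm$ is *regular* if $1<i<\ell$ and each of its $2d-2$ neighbors other than $x_{i-1}^\pm$ and $x_{i+1}^\pm$ has the form $x_j^\mp$ with $|j-i|\le Cn/w$.

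**Lemma 4.2.** *There exist a box $W$, with sides at most $CH,Cw,\dots,Cw$, and a vertex $y^-\in\partial W$ with the following property. For every $y^+\in\partial W\setminus\{y^-\}$ and every $\ell\le n$, there are strands of length $\ell$ in $W$ such that $x_1^\pm$ is adjacent to $y^\pm$ and all but $Cn/w$ of their vertices are regular. The constants depend only on $d$.*

*Proof.* Consider the parallel segments $\{1,\dots,H\}\times\{v\}$ with $v\in\{1,\dots,w\}^{d-1}$. We join those for which the coordinate sum of $v$ is even into one path, and the others into a second path.

If $d=2$, join the left ends of segments $j$ and $w-j$ by nested U-turns. Join the right ends of segments $j$ and $w+2-j$ in the same way. This gives two interleaved spirals, starting from the left end of segment $w$ and the right end of segment $1$.

If $d\ge3$, order each parity class lexicographically and join consecutive segments at alternate ends. To make the connections disjoint, first prolong the segments and spread them from positions $v$ to positions $2v$. This is done one coordinate and one segment at a time, moving the outermost segments first. Each prescribed pair can then be joined in its own hyperplane $\{x_1=\text{const}\}$, avoiding the other points of $(2\mathbb Z)^{d-1}$. Each connection has length $O(w^{d-1})$.

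In both cases the two paths have length at least $n$, and the connections have total length $O(\sqrt n)$. Neighboring segments belong to different paths, and their ranks along these paths differ by $O(w^{d-2})$. Hence the indices of neighboring vertices on these segments differ by $O(n/w)$.

Prolong the two starting ends to the boundary of a box containing the construction, and let $W$ be this box enlarged by a margin of width two. Continue one starting end straight across the margin; this defines $y^-$. The rest of the margin is connected, so the other end can be led to the neighbor of $y^+$ in $W$ by a path of length $O(H)$.

Finally, keep only the first $\ell$ vertices of each path. A vertex can fail to be regular only if it lies on a lead, a connection or an outermost segment, at the end of a segment, or has index within $Cn/w$ of $\ell$. There are $O(n/w)$ such vertices. ∎

### 4.2. The resonator is an approximate eigenfunction

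Let $Q^\circ\supset W$ be a box each of whose sides is longer by one than the corresponding side of $W$. Set $Q:=Q^\circ\cup\partial Q^\circ$, and let $B$ be the set of edges with both endpoints in $Q$. Then $|B|\le C(d)n$.

The *shell* $Q\setminus W$ consists of $d$ mutually intersecting faces of $Q^\circ$ and the $2d$ faces of $\partial Q^\circ$. It has $O(n/w)$ vertices, and any two of them are joined within the shell by a path of length $O(H)=O(n/w)$. Let $\zeta_0\in\{0,1\}^B$ be closed on the edges touching $W$ and open on all others.

Given $z_*\in[\frac34\lambda,\lambda]$ and $y^+$, take the strands of Lemma 4.2 with
$$\ell:=\big\lfloor\tfrac12\kappa_dz_*^{-1/2}\big\rfloor.$$
Let $\zeta$ be obtained from $\zeta_0$ by opening the edges along the strands and the two edges $\{y^\pm,x_1^\pm\}$. Define
$$\psi(x_i^\pm):=\pm\sin\frac{\pi i}{2\ell+1},\qquad\psi:=0\ \text{ off the strands}.$$

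**Lemma 4.3.** *For every gradient $g$,*
$$\big|(\nabla\psi,(\zeta-z_*)g)\big|\le C(nw)^{-1/2}\mathcal E(g),\qquad\text{where }\ \mathcal E(g):=\big|(\zeta+\lambda)^{1/2}g\big|_B.$$

*Proof.* Set $f:=\nabla^*((\zeta-z_*)\nabla\psi)$. On the strands,
$$\nabla^*(\zeta\nabla\psi)=\Big(2-2\cos\frac\pi{2\ell+1}\Big)\psi=4(d-1)z_*\big(1+O(1/n)\big)\psi.$$
At a regular vertex, $\nabla^*\nabla\psi=4(d-1)\psi+O(1/w)$, and so $f=O(\lambda/w)$. We have $f(y^\pm)=O(1/n)$. Elsewhere $f=O(\lambda)$, and it is supported on the irregular vertices and their neighbors. Hence the $\ell^2$ norm of $f$ off $\{y^+,y^-\}$ is at most $C\lambda(n/w)^{1/2}$.

Write $g=\nabla v$ with $v(y^-)=0$. Summing along the shell gives $|v(y^+)|\le C(n/w)^{1/2}\mathcal E(g)$. Summing along the strands gives $|v|\le Cn^{1/2}\mathcal E(g)$ on them. Since $|g|_B\le n\mathcal E(g)$, the $\ell^2$ norm of $v$ on the strands and their neighbors is at most $Cn\mathcal E(g)$. Therefore
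$$\Big|\sum_xf(x)v(x)\Big|\le C\big(n^{-1}+\lambda n\big)(n/w)^{1/2}\mathcal E(g),$$
which is the claim. ∎

Let $u_z$ be the potential of $F_z^{\zeta_0}$ on $Q$, normalized by $u_z(y^-)=0$. For random functions on $Q$, we use the seminorm
$$[u]:=\max_{y\in\partial W}\|u(y)\|_{L^2(\mathbb P)}.$$
In $\zeta_0$, all edges touching $W$ have the same conductance, so $u_z$ is harmonic in $W$. Thus
$$\|u_z(x)\|_{L^2(\mathbb P)}\le[u_z],\qquad\forall x\in W\cup\partial W.\tag{4.1}$$

The next lemma says that either $F^\zeta_z$ is singular near $z_*$, or the voltage between the terminals of the empty shell is small there.

**Lemma 4.4.** *There is a deterministic number $\beta\ge cn$ such that $Y_z:=(\beta z_*)^{-1}(\nabla\psi,F_z^\zeta)$ satisfies, for all nonreal $z$ with $\frac12\lambda\le|z|\le\lambda$,*
$$\big\|u_z(y^+)+(z-z_*)Y_z\big\|_{L^2(\mathbb P)}\le Cw^{-1/2}\frac{\lambda}{|\operatorname{Im}z|}\,[u_z].$$

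*Proof.* Let $G$ be the field obtained from $F_z^{\zeta_0}$ by resetting the potential on each strand to the constant $u_z(y^\pm)$. It vanishes on the edges where $\zeta\ne\zeta_0$, and $g:=F_z^\zeta-G$ is a gradient.

Let $a$ and $a_0$ denote the conductances $\omega-z$ in the configurations given by $\zeta$ and $\zeta_0$. By (2.1),
$$\Gamma(ag)=\Gamma s,\qquad s:=a_0F_z^{\zeta_0}-aG.$$
The field $s$ is supported on the $O(n)$ edges touching the strands, where it equals $z(G-F_z^{\zeta_0})$. By (4.1), each of its values has $L^2(\mathbb P)$ norm at most $C\lambda[u_z]$. Lemma 2.1 gives
$$\|\mathcal E(g)\|_{L^2(\mathbb P)}\le Cn^{-1/2}\frac\lambda{|\operatorname{Im}z|}[u_z].\tag{4.2}$$

We have $(\nabla\psi,aF_z^\zeta)=0$, and $aG=-zG$ on the support of $\nabla\psi$. Rearranging,
$$z_*(\nabla\psi,G)+(z-z_*)(\nabla\psi,F^\zeta_z)=(\nabla\psi,(\zeta-z_*)g).\tag{4.3}$$
Let $\beta$ be the sum of $\psi(x_i^+)-\psi(x_j^-)$ over the edges $\{x_i^+,x_j^-\}$ joining the two strands. All terms are positive and most vertices are regular, so $\beta\ge cn$. These edges contribute $\beta u_z(y^+)$ to $(\nabla\psi,G)$. The only other contributions come from the $O(n/w)$ edges leaving the strands, so
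$$\|(\nabla\psi,G)-\beta u_z(y^+)\|_{L^2(\mathbb P)}\le C(n/w)[u_z].$$
Divide (4.3) by $\beta z_*\ge c/n$, and estimate its right side by Lemma 4.3 and (4.2). ∎

### 4.3. Tuning the resonator

*Proof of Proposition 4.1.* Fix $\varepsilon\in(0,\frac18)$ and set $J:=[(1-2\varepsilon)\lambda,(1-\varepsilon)\lambda]$. Constants may now depend on $\varepsilon$.

*Step 1. Placing the cavity.* Fix $Q^\circ$. We show that $W$ can be placed inside it so that
$$[u_{i\lambda/2}]\ge n^{-C}.\tag{4.4}$$
Take $z=i\lambda/2$, and let $F^1_z$ be the field when all edges of $B$ are open. By (2.4), $\mathbb E|F_z^1|_B^2\ge c\lambda^2$. The endpoints of any edge of $B$ are joined by a path of at most five edges touching $Q^\circ$. Hence $\mathbb E|F_z^1(e)|^2\ge n^{-C}$ for some edge $e$ at some $x\in Q^\circ$.

Among the $2^d$ translates of $W$ inside $Q^\circ$, choose one containing $x$. Apply (2.3) to the set of edges touching $W$, which is where $\zeta_0\ne1$. Together with (4.1), this gives (4.4).

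*Step 2. Holomorphic approximation.* For every $z_*\in J$ and every $y^+$, the events $\{\omega|_B=\zeta\}$ and $\{\omega|_B=\zeta_0\}$ have probability at least
$$q:=p^{\,\kappa_d((1-2\varepsilon)\lambda)^{-1/2}+Cn/w}\,(1-p)^{|B|}.$$
We assume, for a contradiction, that
$$\nu_R([0,\lambda])\le q\,e^{-2\sqrt n}.\tag{4.5}$$
The field
$$\hat F_z:=\xi-(A-z)^{-1}\mathbf 1_{(\lambda,1]}(A)b$$
is holomorphic near the disk $|z|\le\lambda$, and $\|F_z-\hat F_z\|^2\le\nu_R([0,\lambda])|\operatorname{Im}z|^{-2}$.

Define $\hat u_z$ and $\hat Y_z$ like $u_z$ and $Y_z$, with $\hat F$ in place of $F$. Translation invariance, conditioning on $\omega|_B$, and (4.5) give
$$[u_z-\hat u_z]+\|Y_z-\hat Y_z\|_{L^2(\mathbb P)}\le\frac{n^Ce^{-\sqrt n}}{|\operatorname{Im}z|}.\tag{4.6}$$
By (2.4), (4.4), (4.6) and Lemma 2.3,
$$[\hat u_z]\le n^C\ \text{ for }|z|\le(1-\tfrac\varepsilon2)\lambda,\qquad\text{and}\qquad[\hat u_{i\lambda/2}]\ge n^{-C}.\tag{4.7}$$

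*Step 3. Choosing the frequency and the terminal.* Set $m:=\max_{z\in J}[\hat u_z]$. Let $\theta(z)$ be the harmonic measure of the outer circle in the slit disk $\{|z|<(1-\frac\varepsilon2)\lambda\}\setminus J$. It satisfies
$$\theta(i\lambda/2)\le1-c\qquad\text{and}\qquad\theta(z)\le C\big(\operatorname{dist}(z,J)/\lambda\big)^{1/2}.$$
Since $\log[\hat u_z]$ is subharmonic, (4.7) implies that $[\hat u_z]\le m^{1-\theta(z)}n^{C\theta(z)}$. Taking $z=i\lambda/2$ shows that $m\ge n^{-C}$. It then follows, for large $n$, that
$$[\hat u_z]\le2m\qquad\text{whenever }\operatorname{dist}(z,J)\le r:=\lambda(\log n)^{-3}.\tag{4.8}$$
Choose $z_*\in J$ and $y^+\in\partial W$ such that $\|\hat u_{z_*}(y^+)\|_{L^2(\mathbb P)}=m$. These choices are deterministic, and $y^+\ne y^-$ because $m>0$.

*Step 4. The conclusion.* We combine Lemma 4.4 with (4.6) and (4.8). The errors from (4.6) are absorbed because $m\ge n^{-C}$. On the circle $|z-z_*|=r$, we obtain
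$$\big\|\hat u_z(y^+)+(z-z_*)\hat Y_z\big\|_{L^2(\mathbb P)}\le Cw^{-1/2}(\log n)^3\,m\,\Big(\frac r{|\operatorname{Im}z|}\Big)^2.$$
The function on the left is holomorphic. Lemma 2.3, evaluated at $z_*$, yields
$$m\le Cw^{-1/2}(\log n)^3\,m,$$
which is false for large $n$.

Thus (4.5) fails for all small $\lambda$ and all large $R$. By (2.2) and $\nu(\{0\})=0$, we deduce that $\nu((0,\lambda])\ge qe^{-2\sqrt n}$. Send $\lambda\to0$ and then $\varepsilon\to0$, recalling that $|B|\le C(d)n$. ∎

## 5. Proofs of the main results

*Proof of Theorems A and B.* Since $\mu\ge\nu$, the lower bounds on $\mu((0,\lambda])$ follow from Proposition 4.1.

For the upper bounds, fix $\varepsilon\in(0,1)$. Let $n$ be the largest integer for which the gap in Proposition 3.1 is at least $(1+\varepsilon)\lambda$, and let $q_n$ be the density of that repair. Lemma 3.2 gives
$$\mu([\tfrac12\lambda,\lambda])\le C\varepsilon^{-6}\lambda^{-5}n^dq_n.$$
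We have $n\ge c\lambda^{-1/2}$ and $q_n\le Ce^{-cn}$. Summing over dyadic intervals gives the upper bound of Theorem A.

If $p$ is small, then $n=(\kappa_d+o(1))((1+\varepsilon)\lambda)^{-1/2}$ and $q_n\le(2dep)^n$. The same summation, followed by $\varepsilon\to0$, gives
$$\liminf_{\lambda\to0}\ -\lambda^{1/2}\log\mu((0,\lambda])\ge\kappa_d\log\frac1{2dep}.$$
This proves Theorem B.

Finally, replacing $\omega$ by $1-\omega$ replaces $(A,b)$ by $(1-A,-b)$. The reflection $t\mapsto1-t$ therefore exchanges the measures $\nu$ for the parameters $p$ and $1-p$. Both tail bounds have been proved for $\nu$, and $\nu\le\mu\le2\nu$ on $[\frac12,1]$. This gives the statement about the other edge. ∎

*Proof of Corollary C.* By Theorem A, the restriction of $\mu$ to $(0,1]$ has finite negative moments of every order. We can thus rewrite (1.2) as
$$\sigma(h)=\sigma_0+\sigma_1h-h^2\int_{(0,1]}\frac{t^{-2}\,\mu(dt)}{1+h(1-t)/t}.\tag{5.1}$$
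Hence $\sigma\in C^\infty([0,1])$ and
$$(-1)^{k-1}\sigma_k=\int_{(0,1]}(1-t)^{k-2}t^{-k}\,\mu(dt),\qquad\forall k\ge2.$$
Integrating the upper tail bound gives the upper bound in (1.3). Restricting the integral to $(0,ck^{-2}]$ gives the lower bound.

The integral in (5.1) is a Stieltjes function with moments $m_j=|\sigma_{j+2}|$. By (1.3), these satisfy Carleman's condition $\sum_{j\ge1}m_j^{-1/(2j)}=\infty$. Under this condition, the diagonal Padé approximants of a Stieltjes function converge to it locally uniformly off the negative real axis [BG96, Section 5.5]. ∎

*Proof of Theorem D.* The rank of $A-\tilde A$ is at most the number of repaired edges. By interlacing, $A$ has at most twice this number of eigenvalues in the gap of $\tilde A$. Proposition 3.1 then gives the upper bound on $N_R$. If $n=\lceil C\log R\rceil$, then $\tilde\omega=\omega$ with probability tending to one. This gives the lower bound on the smallest positive resonance.

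For the opposite bounds we use the hairpins of [CGLR96, JL98]. A *hairpin* is a cluster formed by two adjacent parallel segments of $n$ vertices, joined by one edge at one end. It occurs at a given position with probability at least $e^{-Cn}$. For the $j$th hairpin, let $u_j$ equal $i$ and $-i$ at the $i$th vertices of its two legs, counted from the bend, and zero elsewhere.

If $u=\sum_jc_ju_j$, then $(\nabla u,A\nabla u)\le Cn\sum_jc_j^2$. Elements of $\ker A$ vanish on the closed edges between the two legs of a hairpin. The squared distance from $\nabla u$ to $\ker A$ is therefore at least $cn^3\sum_jc_j^2$.

By the min–max principle, the number of eigenvalues in $(0,Cn^{-2}]$ is at least the number of hairpins. This gives the lower bound on $N_R$. If $n=\lfloor c\log R\rfloor$, then a hairpin exists with probability tending to one, by independence in disjoint boxes. ∎
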